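\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\fr}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Matching for quadratic slopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin, Carminati and Kalle showed that for a quadratic irrational $\beta>1$ the family $T_\alpha(x)=\beta x+\alpha \pmod 1$ contains a map with matching precisely when $\beta$ is Pisot, and that the non-matching parameters then form a set of Hausdorff dimension $\log d/\log\beta$, where $d$ is the absolute value of the norm of $\beta$. We give a short elementary proof. Both signs of the norm lead to the same recursion. Its solutions are monotone in the parameter, which gives the upper bound, and an explicit family of solutions gives the lower bound.
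\end{abstract}

\maketitle

\section{Introduction}

The invariant density of a piecewise linear expanding map is governed by the orbits of its discontinuities. For the {\em generalised $\beta$-transformations}
\begin{equation}\label{eq:T}
T_\alpha(x)=\beta x+\alpha \pmod 1, \qquad \alpha\in[0,1),\quad \beta>1 \text{ fixed},
\end{equation}
Parry \cite{Par64} expressed this density as a series in which the orbits of $0$ and $1$ enter with opposite signs. If the two orbits reach the same point at the same time, all later terms cancel and the density is a step function. This event is called {\em matching}. Its counterpart for $\alpha$-continued fractions is a basic tool in the study of their entropy, see \cite{NN08,CT12,KSS12}.

\vskip .2cm
Bruin, Carminati and Kalle \cite{BCK17} studied the size of the {\em bifurcation set}
\[
A_\beta=\{\alpha\in[0,1) : T_\alpha \text{ has no matching}\}
\]
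and determined it for all quadratic slopes. Later work on the prevalence of matching, such as \cite{BK21,DH24}, has concentrated on multinacci slopes and their generalisations. Here we return to the quadratic case and reprove \cite[Theorem 1.1]{BCK17}. Recall that a {\em Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

\begin{theorem}[Bruin, Carminati, Kalle]\label{t:main}
Let $\beta>1$ be algebraic of degree two. There is an $\alpha$ for which $T_\alpha$ has matching if and only if $\beta$ is a Pisot number. If so, then $\beta^2-k\beta\pm d=0$ for positive integers $k,d$ with $k>d\pm1$, and
\[
\dim_H(A_\beta)=\frac{\log d}{\log\beta}.
\]
\end{theorem}

In \cite{BCK17} the two signs are treated separately, by means of circle maps with plateaus, of degree $d$ and $d^2$ respectively. The dimension of the set of points avoiding the plateaus is found from the formula relating dimension, entropy and Lyapunov exponent. It is then carried over to parameter space by following the motion of preimages of the plateaus and by Lipschitz estimates for a symbolic coding.

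The proof below stays in parameter space and needs no ergodic theory or coding. After a shift of the parameter, both signs lead to the same question: for which $t$ does the $T_t$-orbit of $0$ remain in $[0,d/\beta]$? These parameters can be covered by at most $1+n^2d^n$ sets of diameter at most $\beta^{1-n}$, the level sets of a monotone integer-valued function. They also include all the numbers
\begin{equation}\label{eq:Phi}
\Phi(\theta)=(\beta-1)\Big(1-\frac d\beta\Big)\sum_{j\ge1}\frac{\fl{(1+d+\dots+d^{j-1})\theta}}{\beta^j},\qquad \theta\in[0,1).
\end{equation}
For $d\ge2$ a single term of this series shows that $\Phi^{-1}$ is H\"older continuous with exponent $\log d/\log\beta$.

\vskip .2cm
Several ingredients come from earlier work. The divisibility argument in Proposition~\ref{p:pisot} is taken from \cite{BCK17}. So is the observation behind Lemma~\ref{l:reduce}, that the distance between the two orbits stays constant until just before matching, together with the role of the interval $[0,d/\beta]$ in the case $+d$. For $d=1$, orbits confined to $[0,1/\beta)$ were studied by Flatto, Lagarias and Pollington \cite{FLP95} and by Bugeaud \cite{Bug04}, and Kwon \cite{Kwo15} proved that the associated exceptional parameters have dimension zero. In that case \eqref{eq:Phi} is a Hecke--Mahler series, familiar from the work of Ding and Hemmer, Bugeaud, and Coutinho on contracted rotations; see \cite[Theorem 3 and Section 5.1]{LN18} for an account. Our explicit solutions are modelled on those formulas, with $j\theta$ replaced by $(1+d+\dots+d^{j-1})\theta$. What we add is this extension to all $d$, the count of level sets, and the reduction of the case $-d$ to the same problem as the case $+d$.

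Section~\ref{s:map} fixes the notation and Section~\ref{s:quadratic} contains the whole proof. It does not rely on any of the results cited above.

\section{The $\beta x+\alpha \pmod 1$ transformation}\label{s:map}

We write $\fl{x}$ and $\fr{x}$ for the integer and fractional parts of $x$, and $a\equiv b$ if $a-b\in\Z$. Thus $T_\alpha(x)=\fr{\beta x+\alpha}$ on $[0,1)$. (The value $\alpha=1$ would give the same map as $\alpha=0$.) The two {\em critical orbits} are
\[
x_n=\lim_{x\downarrow0}T_\alpha^n(x) \qquad\text{and}\qquad y_n=\lim_{x\uparrow1}T_\alpha^n(x),\qquad n\ge0.
\]
All we need to know about them is that they lie in $[0,1]$ and satisfy
\begin{equation}\label{eq:orbits}
x_0=0,\quad y_0=1,\qquad x_{n+1}\equiv\beta x_n+\alpha,\quad y_{n+1}\equiv\beta y_n+\alpha.
\end{equation}
As in \cite{BCK17}, the map $T_\alpha$ has {\em matching} if the two orbits meet on the circle, that is, if $x_n\equiv y_n$ for some $n\ge1$.

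\begin{remark}\label{r:countable}
We have $T^n_\alpha(0)\in(1+\beta+\dots+\beta^{n-1})\alpha+\Z[\beta]$. Hence, if $T_\alpha^n(0)\in\Q(\beta)$ for some $n\ge1$, then $\alpha$ belongs to the countable set $\Q(\beta)$. In particular, requiring $x_n=y_n$ in the definition of matching would add only countably many points to $A_\beta$, and would not affect Theorem~\ref{t:main}.
\end{remark}

\section{Quadratic Pisot numbers}\label{s:quadratic}

We first dispose of the slopes that are not Pisot.

\begin{prop}\label{p:pisot}
Let $\beta>1$ be algebraic of degree two. If $T_\alpha$ has matching for some $\alpha$, then $\beta$ is a Pisot number.
\end{prop}

\begin{proof}
Put $\delta_n=y_n-x_n\in[-1,1]$. Since $\delta_0=1$ and $\delta_{n+1}\equiv\beta\delta_n$, the number $\delta_n$ is a monic integer polynomial of degree $n$ in $\beta$. Let $m\ge1$ be minimal with $\delta_m\in\Z$. The existence of $m$ shows that $\beta$ is an algebraic integer, say with minimal polynomial $X^2-kX+D$ and conjugate $\beta'=k-\beta=D/\beta$. The number $c=\beta\delta_{m-1}$ is an integer with $0<|c|\le\beta$, and
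\[
\frac cD\,(k-\beta)=\frac c\beta=\delta_{m-1}\in\Z[\beta]=\Z+\Z\beta.
\]
Comparing coefficients of $\beta$, we see that $D$ divides $c$. Hence $|\beta'|=|D|/\beta\le|c|/\beta\le1$, and $|\beta'|\ne1$ because $\beta'$ is irrational.
\end{proof}

Now let $\beta$ be a quadratic Pisot number, with minimal polynomial $p(X)=X^2-kX\pm d$, where $d\ge1$. The position of the roots gives $p(1)<0<p(-1)$, that is, $k>|1\pm d|=d\pm1$. The conjugate of $\beta$ is $\pm\lambda$, where $\lambda=d/\beta\in(0,1)$. Therefore
\begin{equation}\label{eq:lambda}
\beta\lambda=d\qquad\text{and}\qquad\beta\equiv\mp\lambda.
\end{equation}

\subsection{The cases $+d$ and $-d$}

Both cases are described by the set
\[
E=\{t\in[0,1) : T_t^n(0)\le\lambda\text{ for all }n\ge0\}.
\]

\begin{lemma}\label{l:reduce}
Put $t=\alpha$ in the case $+d$ and $t=\fr{\alpha+\lambda}$ in the case $-d$. If $\alpha\in A_\beta$, then $t\in E$. The converse holds whenever $\alpha\notin\Q(\beta)$.
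\end{lemma}

\begin{proof}
Let $(l_n,r_n)=(x_n,y_n)$, except that in the case $-d$ we let $(l_n,r_n)=(y_n,x_n)$ for odd $n$. Suppose that $r_n-l_n\in\{1,1-\lambda\}$, as is true for $n=0$. By \eqref{eq:orbits} and \eqref{eq:lambda}, the successors of $l_n$ and $r_n$ are congruent to $\beta l_n+\alpha$ and $\beta l_n+\alpha\mp\lambda$, respectively. In the case $-d$ their names are exchanged, so in both cases
\[
l_{n+1}\equiv\beta l_n+t\qquad\text{and}\qquad r_{n+1}\equiv l_{n+1}-\lambda.
\]
As both points lie in $[0,1]$, there are two possibilities.
\begin{enumerate}
\item[(a)] $r_{n+1}-l_{n+1}=1-\lambda$. Then $l_{n+1}\in[0,\lambda]$, so $l_{n+1}=T_t(l_n)$, and the argument can be repeated.
\item[(b)] $r_{n+1}-l_{n+1}=-\lambda$. Then $l_{n+1}\in[\lambda,1]$, and matching occurs at the next step because $\beta\lambda\in\Z$.
\end{enumerate}
If (a) holds at every step, then there is no matching and $T_t^n(0)=l_n\le\lambda$ for all $n$, so $t\in E$. Otherwise there is matching, and at the first occurrence of (b) we have $T_t^{n+1}(0)=\fr{l_{n+1}}\in[\lambda,1)\cup\{0\}$. If $t\in E$, this point can only be $\lambda$ or $0$. Then $t$, and hence $\alpha$, lies in $\Q(\beta)$ by Remark~\ref{r:countable}.
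\end{proof}

\subsection{The dimension of $E$}

The arithmetic of $\beta$ plays no further role.

\begin{theorem}\label{t:E}
Let $d\ge1$ be an integer, $\beta>d$ a real number, and $\lambda=d/\beta$. Then $E$ is uncountable, and its Hausdorff and upper box dimensions both equal $s=\log d/\log\beta$.
\end{theorem}

\begin{proof}
A number $t\in[0,1)$ belongs to $E$ if and only if the recursion
\begin{equation}\label{eq:rec}
m_{n+1}+z_{n+1}=dm_n+\beta z_n+t,\qquad m_0=z_0=0,
\end{equation}
has a solution with $m_n\in\Z$ and $z_n\in[0,\lambda]$ for all $n$. Indeed, taking $m_{n+1}$ and $z_{n+1}$ to be the integer and fractional parts of the right-hand side gives $z_n=T^n_t(0)$.

\medskip
{\bf The upper bound:} We claim that $m_n+z_n$, and hence its integer part $m_n$, is a non-decreasing function of $t\in E$. Let $t<t'$ lie in $E$, and assume inductively that $m_n+z_n\le m_n'+z_n'$, where primes refer to $t'$. Then either $m_n=m_n'$ and $z_n\le z_n'$, or $m_n+1\le m_n'$. Since $0\le\beta z_n,\beta z_n'\le d$, in either case $dm_n+\beta z_n\le dm_n'+\beta z_n'$, and \eqref{eq:rec} completes the induction.

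From \eqref{eq:rec} we also get $0\le m_{n+1}\le dm_n+d$, so $m_n\le d+d^2+\dots+d^n$. The function
\[
M_n=m_1+\dots+m_n
\]
therefore takes at most $1+n^2d^n$ values on $E$. If $M_n(t)=M_n(t')$, then $m_j=m_j'$ for every $j\le n$, because each summand is non-decreasing. Subtracting the two recursions now gives
\[
z_n'-z_n=(1+\beta+\dots+\beta^{n-1})(t'-t),
\]
whence $|t'-t|\le\beta^{1-n}$. So $E$ is covered by at most $1+n^2d^n$ sets of diameter at most $\beta^{1-n}$, and $\dim_H(E)\le\overline{\dim}_B(E)\le s$.

\medskip
{\bf The lower bound:} Let $q_n=1+d+\dots+d^{n-1}$ and $q_0=0$. If $\beta$ were equal to $d$, then \eqref{eq:rec} would give $m_n=\fl{q_nt}$. We use the same integer sequences for $\beta>d$, and solve for $t$ and $z_n$. Fix $\theta\in[0,1)$ and put
\[
m_n=\fl{q_n\theta},\qquad S_n=\sum_{j\ge1}\frac{m_{n+j}}{\beta^j},\qquad
z_n=(1-\lambda)(S_n-S_0)-\lambda m_n,\qquad t=(\beta-1)(1-\lambda)S_0 .
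\]
The series converge because $d<\beta$, and $t$ is the number $\Phi(\theta)$ from \eqref{eq:Phi}. We have $m_0=z_0=0$. Using $\beta\lambda=d$ and $\beta S_n=m_{n+1}+S_{n+1}$, we find
\[
dm_n+\beta z_n+t=(1-\lambda)(\beta S_n-S_0)=(1-\lambda)(m_{n+1}+S_{n+1}-S_0)=m_{n+1}+z_{n+1},
\]
which is \eqref{eq:rec}. To locate $z_n$, use $\lambda=(1-\lambda)\sum_{j\ge1}d^j\beta^{-j}$ to write
\[
z_n=(1-\lambda)\sum_{j\ge1}\frac{m_{n+j}-m_j-d^jm_n}{\beta^j}.
\]
Since $q_{n+j}=q_j+d^jq_n$, the numerator equals $\big\lfloor\fr{q_j\theta}+d^j\fr{q_n\theta}\big\rfloor$, which lies between $0$ and $d^j$. Hence $0\le z_n\le\lambda$. Finally, $t=m_1+z_1=z_1\in[0,1)$. This proves that $\Phi(\theta)\in E$.

Every term of \eqref{eq:Phi} is non-decreasing in $\theta$. So, with $c=(\beta-1)(1-\lambda)$,
\begin{equation}\label{eq:gap}
\theta'-\theta\ge1/q_j\quad\Longrightarrow\quad\Phi(\theta')-\Phi(\theta)\ge c\beta^{-j}.
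\end{equation}
As $q_j\to\infty$, the map $\Phi$ is injective and $E$ is uncountable. This settles the case $d=1$, where $s=0$.

Let $d\ge2$. Given $0\le\theta<\theta'<1$, choose $j\ge2$ with $d^{1-j}\le\theta'-\theta<d^{2-j}$. Then \eqref{eq:gap} applies, because $q_j\ge d^{j-1}$, and from $\beta^s=d$ we obtain
\[
\theta'-\theta<d^2(\beta^{-j})^s\le C\big(\Phi(\theta')-\Phi(\theta)\big)^s,\qquad C=d^2c^{-s}.
\]
If countably many sets $U_i$ cover $E$, then the sets $\Phi^{-1}(U_i)$ cover $[0,1)$, so
\[
1\le\sum_i\diam\Phi^{-1}(U_i)\le C\sum_i(\diam U_i)^s.
\]
Thus $E$ has positive $s$-dimensional Hausdorff measure, and $\dim_H(E)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:pisot}, matching can occur only if $\beta$ is Pisot. For such $\beta$, the form of the minimal polynomial was established just before \eqref{eq:lambda}. By Lemma~\ref{l:reduce}, a translation modulo $1$ maps $A_\beta$ onto $E$ minus a countable set, so Theorem~\ref{t:E} gives $\dim_H(A_\beta)=\log d/\log\beta$. This is less than $1$, and therefore $T_\alpha$ has matching for Lebesgue almost every $\alpha$.
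\end{proof}

\section{Final remarks}

The proof gives slightly more than was stated. Since a translate of $A_\beta$ is contained in $E$, the box dimension of $A_\beta$ also equals $s=\log d/\log\beta$. The closure of $A_\beta$ is then a null set, so matching holds on an open dense set of full measure. For $d\ge2$ we have $m_n\le2d^n$ and $M_n\le4d^n$, so the covers used for the upper bound satisfy $\sum_i(\diam U_i)^s\le(1+4d^n)d^{1-n}\le5d$. Together with the lower bound, this shows that the $s$-dimensional Hausdorff measure of $A_\beta$ is positive and finite.

The reduction to $E$ depends on the distance between the critical orbits taking a single value until just before matching. For Pisot slopes of higher degree, such as the tribonacci number also considered in \cite{BCK17}, several distances occur, and we make no claim about those slopes.

\begin{thebibliography}{BCK17}

\bibitem[BCK17]{BCK17} H. Bruin, C. Carminati and C. Kalle, \emph{Matching for generalised $\beta$-transformations}, Indag. Math. 28 (2017), 55--73; arXiv:1610.01872.

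\bibitem[BK21]{BK21} H. Bruin and G. Keszthelyi, \emph{On co-$\sigma$-porosity of the parameters with dense critical orbits for skew tent maps and matching on generalized $\beta$-transformations}, arXiv:2106.04711.

\bibitem[Bug04]{Bug04} Y. Bugeaud, \emph{Linear mod one transformations and the distribution of fractional parts $\{\xi(p/q)^n\}$}, Acta Arith. 114 (2004), 301--311.

\bibitem[CT12]{CT12} C. Carminati and G. Tiozzo, \emph{A canonical thickening of $\Q$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems 32 (2012), 1249--1269.

\bibitem[DH24]{DH24} K. Dajani and Y. Huang, \emph{Approximation properties of the intermediate $\beta$-expansions}, arXiv:2409.14428.

\bibitem[FLP95]{FLP95} L. Flatto, J. C. Lagarias and A. D. Pollington, \emph{On the range of fractional parts $\{\xi(p/q)^n\}$}, Acta Arith. 70 (1995), 125--147.

\bibitem[KSS12]{KSS12} C. Kraaikamp, T. A. Schmidt and W. Steiner, \emph{Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity 25 (2012), 2207--2243.

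\bibitem[Kwo15]{Kwo15} D. Kwon, \emph{Exceptional parameters of linear mod one transformations and fractional parts $\{\xi(p/q)^n\}$}, C. R. Math. Acad. Sci. Paris 353 (2015), 291--296.

\bibitem[LN18]{LN18} M. Laurent and A. Nogueira, \emph{Rotation number of contracted rotations}, J. Mod. Dyn. 12 (2018), 175--191. Numbering as in arXiv:1704.05130.

\bibitem[NN08]{NN08} H. Nakada and R. Natsui, \emph{The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity 21 (2008), 1207--1225.

\bibitem[Par64]{Par64} W. Parry, \emph{Representations for real numbers}, Acta Math. Acad. Sci. Hungar. 15 (1964), 95--105.

\end{thebibliography}

\end{document}
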